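\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Sam}{\mathcal{S}}
\newcommand{\Itm}{\mathcal{I}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\MAX}{\mathsf{MAX}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\dep}{\mathsf{dep}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\mis}{\mathsf{mis}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Discovery of Maximal Frequent Itemsets at Almost Every Threshold\\
with Tight Output-Sensitive Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}
A dataset with one frequent itemset of length $k$ has at least $2^k$ frequent
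itemsets. When patterns are long, the collection can only be reported in a
condensed form, and the standard one is the list of its \emph{maximal} members.
The natural goal is to compute this list at a cost that depends on its own
length. Boros, Gurvich, Khachiyan, and Makino~\cite{BGKM} showed that this is
out of reach in the worst case: it is NP-hard to decide whether a given list of
maximal frequent itemsets is incomplete. If $N$ is the combined size of the
input and the output, then no algorithm always runs in time polynomial in $N$
unless $\mathrm{P}=\mathrm{NP}$. None always runs in time quasi-polynomial in
$N$ unless all of NP can be solved in quasi-polynomial time.

The work on sampling starts from the observation that the precise value of the
minimum frequency threshold rarely matters. Riondato and Upfal~\cite{RU} proved
that a tolerance $\eps$ in the threshold allows one to replace the dataset with
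a sample whose size does not depend on the number of transactions. The sample
must still be mined, however, and the hardness result applies to it as to any
other dataset. This leaves open whether tolerance in the threshold also removes
the combinatorial difficulty of mining.

In this work we show that it does, and we determine by how much. Our main result
is that \emph{for every dataset, the NP-hardness is confined to a small fraction
of the thresholds}. We give a deterministic algorithm that always returns the
exact list of maximal frequent itemsets. For every fixed $\eps>0$ and every
dataset, it runs in time
\[
  N^{O(\log^2N\,\log\log N)}
\]
at all but an $\eps$ fraction of the thresholds, where $N$ is measured at the
threshold in question. No assumption is made on the data. We also prove that,
under the Exponential Time Hypothesis (ETH), the exponent $\log^2N$ is optimal
up to a power of $\log\log N$.

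The upper bound comes from a characteristic quantity of the dataset that we call
its \emph{depth}. The depth controls both the cost of mining and the length of
the minimal infrequent itemsets. It can be large at a threshold only if a long
stretch of higher thresholds has many maximal itemsets, and few thresholds with
a small output can lie just below such a stretch. The lower bound uses quadratic
residues to hide these stretches, at many scales at once, inside a small set of
thresholds.

We settle two other forms of tolerance as well (see Table~\ref{tab:results}). At
\emph{every} threshold, a collection of itemsets that is $\eps$-close in the
sense of~\cite{RU} can be computed in time quasi-polynomial in the size of the
smallest description of an $\eps/2$-close collection. For a \emph{range} of
thresholds of fixed width $\eps$, all maximal itemsets can be listed exactly
with polynomial delay. Hence, when the threshold is randomly perturbed, exact
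mining takes time linear in the expected output size, up to factors polynomial
in the input. Finally, we show that the number $M$ of maximal itemsets also
controls the sample size. For identifying the frequent itemsets on $n$ items,
the d-index in the bound of~\cite{RU} can be replaced by $O(\log M\log n)$.

\begin{table}[ht]
\centering
\caption{Time to mine the maximal frequent itemsets of an arbitrary dataset.
$N$ is the size of the input plus the output; in the third row the output is
that of the best $\eps/2$-close solution. In the second and third rows $\eps$ is
constant. The second lower bound assumes ETH, and the last two assume Gap-ETH.}
\label{tab:results}
\begin{tabular}{lll}
\toprule
Task & Upper bound & Lower bound\\
\midrule
Exact, every threshold & & NP-hard~\cite{BGKM}\\
Exact, all but an $\eps$ fraction of thresholds
 & $N^{(\log N)^{2+o(1)}}$ (Thm.~\ref{thm:exact})
 & $N^{(\log N)^{2-o(1)}}$ (Thm.~\ref{thm:lbexact})\\
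$\eps$-close, every threshold
 & $N^{O(\log N)}$ (Thm.~\ref{thm:approx})
 & $N^{\Omega(\log N)}$ (Thm.~\ref{thm:lbapprox})\\
Exact, every range of width $\eps$
 & $N^{O(1/\eps)}$ (Thm.~\ref{thm:range})
 & $N^{\Omega(1/\eps)}$ (Thm.~\ref{thm:lbrange})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Outline}
Section~\ref{sec:prev} discusses earlier work, and Sect.~\ref{sec:prelim} gives
the definitions. We introduce and bound the depth in Sect.~\ref{sec:depth}. The
mining algorithms and the sample size are in Sect.~\ref{sec:mining}, and the
lower bounds are in Sect.~\ref{sec:lower}. Section~\ref{sec:concl} states the
limits of the results and some open questions.

\section{Related Work}\label{sec:prev}
Apriori~\cite{AS} visits every frequent itemset. Mannila and Toivonen~\cite{MT}
analyzed it in terms of two \emph{borders}: the maximal frequent itemsets and
the minimal infrequent ones. Max-Miner~\cite{Bayardo} and MAFIA~\cite{MAFIA}
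search directly for the first border. They work well in practice but come with
no output-sensitive bound. Closed frequent itemsets can be listed in time linear
in their number~\cite{LCM}, but they can be exponentially more numerous than the
maximal ones, even at $99\%$ of the thresholds (see Sect.~\ref{sec:preldm}).

Dualize-and-Advance~\cite{GKMSTS}, combined with the dualization algorithm of
Fredman and Khachiyan~\cite{FK}, takes time quasi-polynomial in the size of the
\emph{two} borders together. The complexity of dualization was recently
determined under ETH~\cite{KKW,Dual26}. This does not settle our problem,
because the second border may be exponentially larger than the first. Boros et
al.~\cite{BGKM} proved that the size of the first border is polynomially bounded
in that of the second and of the input. A quasi-polynomial bound in the same
direction holds for polymatroid functions~\cite{BEGK}.
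Theorem~\ref{thm:typical} gives a bound in the opposite direction at almost
every threshold. We are not aware of an earlier output-sensitive guarantee for
any of the last three tasks in Table~\ref{tab:results}.

Sampling for frequent itemsets was analyzed by Toivonen~\cite{Toivonen}, by
Chakaravarthy et al.~\cite{CPS}, and by Riondato and Upfal, through the
VC-dimension~\cite{RU} and later through Rademacher averages~\cite{RU15}. Afrati
et al.~\cite{AGM} studied how to approximate a given collection of frequent
itemsets by the subsets of a few itemsets. Average-case analyses such
as~\cite{PVG} draw the data at random. Our setting is closer to smoothed
analysis~\cite{ST}, except that only the threshold is perturbed.

We borrow several ideas. The weights in Lemma~\ref{lem:avg} are those of
Edmonds' greedy algorithm~\cite{Edmonds}. Branching on an element that
eliminates a fixed share of the candidates is the principle behind~\cite{FK} and
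the container argument of Kleitman and Winston~\cite{KW}.
Algorithm~\ref{alg:cover} combines the look-ahead test of~\cite{Bayardo} with
the search for low-rank decision trees of Ehrenfeucht and Haussler~\cite{EH}.
Section~\ref{sec:range} uses approximate closures, as in the work on free
sets~\cite{BBR}, and the usual moves between neighboring closed
sets~\cite{Lindig}. The use of a quadratic map and of the Chinese Remainder
Theorem to pack many arithmetic progressions into a small set comes from the
study of Kakeya sets; see Green and Ruzsa~\cite{GR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Datasets, Maximal Itemsets, and Covers}\label{sec:preldm}
A \emph{dataset} $\Ds$ is a multiset of $m\ge2$ \emph{transactions}, each a
subset of a set $\Itm$ of $n\ge2$ \emph{items}. The \emph{support} $s(A)$ of an
itemset $A\subseteq\Itm$ is the number of transactions containing $A$, and its
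\emph{frequency} is $f(A)=s(A)/m$. We write $A+x$ for $A\cup\{x\}$. The support
is non-increasing, and it has \emph{diminishing drops}:
\begin{equation}\label{eq:drops}
  s(A)-s(A+x)\ \ge\ s(B)-s(B+x)\qquad\text{whenever }A\subseteq B.
\end{equation}
Indeed, a transaction that contains $B$ and lacks $x$ also contains $A$.

For $0<t\le m$, an itemset is \emph{$t$-frequent} if $s(A)\ge t$, and
\emph{$t$-infrequent} otherwise. Let $\MAX(t)$ be the family of
inclusion-maximal $t$-frequent itemsets, and put
\[
  M(t)=|\MAX(t)|,\qquad h(t)=1+\ln M(t),\qquad N(t)=n\,(m+M(t)),\qquad
  L=\lceil\log_2(2m)\rceil.
\]
When we count thresholds we mean the integers $1,\dots,m$. A uniformly random
frequency threshold in $(0,1]$ corresponds to a uniformly random one of these.

If $s(A)\ge1$, the \emph{closure} $\cl(A)$ is the intersection of the
transactions containing $A$. It has the same support as $A$, and $A$ is
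\emph{closed} if $A=\cl(A)$. Maximal frequent itemsets are closed and the empty
set is always frequent, so $1\le M(t)\le2^m$ and $1\le h(t)\le2^L$.

For example, let $\Ds$ consist of the $n$ transactions $\Itm\setminus\{x\}$ and
of $99n$ copies of $\Itm$. At $99\%$ of the thresholds there are $2^n$ closed
frequent itemsets and a single maximal one. The d-index of~\cite{RU} is $n-1$.

\begin{definition}
Let $0<t'\le t\le m$. A \emph{$(t,t')$-cover} is a family of $t'$-frequent
itemsets such that every $t$-frequent itemset is contained in one of them. We
denote by $\opt(t,t')$ the minimum size of a $(t,t')$-cover.
\end{definition}

Note that $\opt(t,t')\le M(u)$ for every $u\in[t',t]$, and that every
$(t,t)$-cover contains $\MAX(t)$. The subsets of the members of a
$(\theta m,(\theta-\eps)m)$-cover include all itemsets with frequency at least
$\theta$, and none with frequency below $\theta-\eps$. We call a collection with
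these two properties \emph{$\eps$-close}. They are the first two properties of
an absolute $\eps$-close approximation in~\cite{RU}. The third one asks for an
estimate of every frequency and is not part of our task.

\subsection{Complexity Hypotheses}\label{sec:prelhyp}
For $\rho>0$, a \emph{gap formula} is a 3-CNF formula with $q$ clauses such that
either it is satisfiable, or every assignment violates at least $\rho q$
clauses. ETH states that, for some $\kappa>0$, 3-SAT on $v$ variables cannot be
solved in time $O(2^{\kappa v})$. The sparsification lemma~\cite{IPZ} and
Dinur's PCP theorem of quasi-linear length~\cite{Dinur07} have the following
standard consequence.

\begin{theorem}[\cite{IPZ,Dinur07}]\label{thm:pcp}
Under ETH there are $\rho,c>0$ such that the satisfiability of gap formulas
cannot be decided in time $2^{O(q/\log^cq)}$.
\end{theorem}

Gap-ETH~\cite{Dinur16,MR} is the stronger hypothesis that, for some
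$\rho,\kappa>0$, it cannot be decided in time $O(2^{\kappa q})$. These
hypotheses are used only in Sect.~\ref{sec:lower}, where all algorithms are
deterministic.

\section{The Dataset's Depth and its Borders}\label{sec:depth}
Suppose that we hold a frequent itemset $I$ and are shown an infrequent superset
$B$. We move one item of $B$ into $I$, and are then shown another infrequent
superset. The depth measures how many moves we need to make $I$ infrequent.

\begin{definition}
Let $0<t'\le t\le m$. A \emph{$(t,t')$-potential} is a function
$\Phi:2^\Itm\to\{0,1,2,\dots\}$ such that, whenever $I\subseteq B$, $s(I)\ge t$,
and $s(B)<t'$, some $x\in B\setminus I$ satisfies $\Phi(I+x)<\Phi(I)$. The
\emph{depth} $\dep(t,t')$ is the minimum of $\Phi(\emptyset)$ over all
$(t,t')$-potentials. We write $\dep(t)$ for $\dep(t,t)$.
\end{definition}

The function $n-|I|$ is a potential, so the depth is at most $n$.

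\begin{lemma}\label{lem:witness}
Every $t'$-infrequent itemset $B$ has a $t$-infrequent subset with at most
$\dep(t,t')$ items. In particular, minimal $t$-infrequent itemsets have at most
$\dep(t)$ items.
\end{lemma}

\begin{proof}
Start from $I=\emptyset$. While $s(I)\ge t$, add an item of $B$ that decreases
an optimal potential. This can happen at most $\dep(t,t')$ times.
\end{proof}

For example, let $\Ds$ consist only of the $n$ transactions
$\Itm\setminus\{x\}$. Then $\Itm$ is a minimal $1$-infrequent itemset, so
$\dep(1)=n$, although $M(1)=n$. On the other hand $M(t)=\binom nt$, so at most
thresholds the depth is $O(\log M(t))$. We will show that a bound of this kind
holds for every dataset.

\begin{lemma}\label{lem:avg}
Let $I\subseteq B$ and $u>s(B)$. Let $\Cv$ be a non-empty family of $u$-frequent
itemsets that all contain $I$. Then some item $x\in B\setminus I$ is missing
from at least a fraction
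\[
  \frac{u-s(B)}{s(I)-s(B)}
\]
of the members of $\Cv$.
\end{lemma}

\begin{proof}
Note that $s(I)\ge u>s(B)$. Write $B\setminus I=\{x_1,\dots,x_k\}$ and
$I_i=I\cup\{x_1,\dots,x_i\}$. Give $x_i$ the weight $s(I_{i-1})-s(I_i)\ge0$. The
total weight is $s(I)-s(B)$.

Fix $C\in\Cv$. If $x_i\in C$, then by~\eqref{eq:drops} its weight is at most
$s(I_{i-1}\cap C)-s(I_i\cap C)$. Summing, the items inside $C$ have total weight
at most $s(I)-s(B\cap C)\le s(I)-u$. The items outside $C$ therefore have total
weight at least $u-s(B)$. An item drawn with probability proportional to its
weight is thus missing from each $C$ with at least the stated probability. The
claim follows by averaging over $\Cv$.
\end{proof}

For a non-empty family $\Cv$, let $c(I)$ be the number of its members that
contain $I$. For $0<\gamma\le1$ define
\[
  \varphi_{\Cv,\gamma}(I)=
  \begin{cases}
    1+\lfloor\gamma^{-1}\ln c(I)\rfloor&\text{if }c(I)\ge1,\\
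    0&\text{if }c(I)=0.
  \end{cases}
\]
This function is non-increasing in $I$. Since $1-\gamma\le e^{-\gamma}$,
\begin{equation}\label{eq:phi}
  c(I)\ge1\ \text{ and }\ c(I+x)\le(1-\gamma)c(I)
  \quad\Longrightarrow\quad
  \varphi_{\Cv,\gamma}(I+x)<\varphi_{\Cv,\gamma}(I).
\end{equation}

\begin{theorem}\label{thm:slack}
If $0<t'<u\le t\le m$, then
$\dep(t,t')\le1+\frac{m}{u-t'}\ln\opt(t,u)$.
\end{theorem}

\begin{proof}
Let $\Cv$ be a smallest $(t,u)$-cover and let $\gamma=(u-t')/m$. Suppose that
$I\subseteq B$, $s(I)\ge t$, and $s(B)<t'$. Some member of $\Cv$ contains $I$.
Applying Lemma~\ref{lem:avg} to all such members gives an item
$x\in B\setminus I$ with $c(I+x)\le(1-\gamma)c(I)$. By~\eqref{eq:phi},
$\varphi_{\Cv,\gamma}$ is a $(t,t')$-potential.
\end{proof}

\subsection{Bounding the depth at almost every threshold}
When $t'=t$, the numerator in Lemma~\ref{lem:avg} may be as small as $1$. We
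compensate by using the maximal itemsets of higher thresholds while $s(I)$ is
still far from $t$.

Fix an integer threshold $t$ and write $d(y)=y-t+1$. A \emph{ladder} from $t$ is
a sequence of integers $t=t_0<t_1<\dots<t_r\le m$. We put $t_{r+1}=m+1$, and
define the \emph{cost} of the ladder as $\sum_{j=0}^rd(t_{j+1})/d(t_j)$.

\begin{lemma}\label{lem:ladder}
For every ladder from $t$ we have
$\dep(t)\le\sum_{j=0}^rh(t_j)\,d(t_{j+1})/d(t_j)$.
\end{lemma}

\begin{proof}
Let $\gamma_j=d(t_j)/d(t_{j+1})$ and $\varphi_j=\varphi_{\MAX(t_j),\gamma_j}$,
so that $\varphi_j(\emptyset)\le h(t_j)/\gamma_j$. Put $\Phi(I)=0$ if $s(I)<t$,
and
\[
  \Phi(I)=\varphi_j(I)+\sum_{i<j}\varphi_i(\emptyset)
  \qquad\text{if }t_j\le s(I)<t_{j+1}.
\]
It suffices to show that $\Phi$ is a $(t,t)$-potential.

Let $I\subseteq B$ with $t_j\le s(I)<t_{j+1}$ and $s(B)\le t-1$. Some member of
$\MAX(t_j)$ contains $I$, so $\varphi_j(I)\ge1$. Moreover,
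\[
  \frac{t_j-s(B)}{s(I)-s(B)}\ \ge\ \frac{t_j-(t-1)}{s(I)-(t-1)}\ \ge\ \gamma_j.
\]
By Lemma~\ref{lem:avg} and~\eqref{eq:phi}, some $x\in B\setminus I$ has
$\varphi_j(I+x)<\varphi_j(I)$. If $s(I+x)\ge t_j$, this gives
$\Phi(I+x)<\Phi(I)$. Otherwise
$\Phi(I+x)\le\sum_{i<j}\varphi_i(\emptyset)<\Phi(I)$.
\end{proof}

We need ladders whose steps all have few maximal itemsets. The next lemma finds
them inside an arbitrary set of thresholds.

\begin{lemma}\label{lem:cheap}
Let $G\subseteq\{1,\dots,m\}$ and $0<\delta<1$. For all but at most $2\delta m$
elements $t\in G$, there is a ladder from $t$ that is contained in $G$ and has
cost at most $6L+2\delta^{-1}\ln(e/\delta)$.
\end{lemma}

\begin{proof}
Let $G^+=G\cup\{m+1\}$. For $y\in G$, let $g(y)$ be the distance from $y$ to the
next element of $G^+$. Then $\sum_{y\in G}g(y)\le m$.

Fix $t\in G$ and build a ladder greedily. Given $t_j\le m$, let $t_{j+1}$ be the
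largest $y\in G^+$ with $d(t_j)<d(y)\le2d(t_j)$, if there is one. Such a step
costs at most $2$. If there is none, then $g(t_j)>d(t_j)$, and we let $t_{j+1}$
be the next element of $G^+$. Such a step costs at most $2g(t_j)/d(t_j)$. In
both cases every element $y>t_{j+1}$ of $G^+$ has $d(y)>2d(t_j)$. So $d$ at
least doubles in any two steps, and there are at most $2L+1\le3L$ steps. The
total cost is at most $6L+2\Lambda(t)$, where
\[
  \Lambda(t)=\sum_{y\in G:\ 1\le y-t+1<g(y)}\frac{g(y)}{y-t+1}.
\]

Discard every $t$ such that $1\le y-t+1\le\delta g(y)$ for some $y\in G$. Each
$y$ discards at most $\delta g(y)$ thresholds, so at most $\delta m$ are lost.
Summing over the remaining ones,
\[
  \sum_t\Lambda(t)\ \le\ \sum_{y\in G}g(y)\sum_{\delta g(y)<i<g(y)}\frac1i
  \ \le\ m\ln\frac e\delta.
\]
Hence at most $\delta m$ of them have $\Lambda(t)>\delta^{-1}\ln(e/\delta)$.
\end{proof}

\begin{theorem}\label{thm:typical}
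For every dataset and every $0<\eps<1$, all but at most $\eps m$ thresholds $t$
satisfy
\[
  \dep(t)\ \le\ 20\,h(t)\,\frac L\eps\,\ln\frac{2eL}{\eps}.
\]
\end{theorem}

\begin{proof}
For $1\le i\le L$, apply Lemma~\ref{lem:cheap} to $G_i=\{t:h(t)\le2^i\}$ with
$\delta=\eps/(2L)$. There are at most $\eps m$ exceptions in total. Any other
threshold $t$ belongs to some $G_i$ with $2^i\le2h(t)$. It therefore has a
ladder with $h(t_j)\le2h(t)$ for all $j\le r$ and with cost at most
$6L+(4L/\eps)\ln(2eL/\eps)$. Lemma~\ref{lem:ladder} concludes the proof.
\end{proof}

By Lemma~\ref{lem:witness}, there are at most $(n+1)^{\dep(t)}$ minimal
$t$-infrequent itemsets. For fixed $\eps$, their number is thus quasi-polynomial
in $N(t)$ at all non-exceptional thresholds.

\subsection{Connection with polymatroids}
Let $\psi:2^\Itm\to\{0,\dots,m\}$ be monotone and submodular, with
$\psi(\emptyset)=0$. Then $s=m-\psi$ is non-increasing and
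satisfies~\eqref{eq:drops}. Apart from these two properties, this section used
only the bound $h(t)\le2^L$, which remains true if we take
$L=\lceil\log_2(2\max\{m,n\})\rceil$. Algorithm~\ref{alg:cover} below accesses
the data only by evaluating $s$. With this value of $L$, and given an oracle for
$\psi$, Thms.~\ref{thm:slack}--\ref{thm:approx} therefore hold for the maximal
solutions of any polymatroid inequality $\psi(A)\le m-t$. Examples are the
maximal subfamilies of a family of subspaces whose span has bounded dimension,
and the maximal sets of columns of a table that distinguish a bounded number of
pairs of rows.

\section{Mining Maximal Frequent Itemsets}\label{sec:mining}
The potentials of Sect.~\ref{sec:depth} are built from itemsets that we do not
know. Algorithm~\ref{alg:cover} needs only their existence. We call
\textsc{Cover}$(\emptyset,\Itm,k)$ for $k=0,1,2,\dots$ until a call does not
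fail.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Cover}$(I,B,k)$, for fixed thresholds $t'\le t$ and
$I\subseteq B$}\label{alg:cover}
\lIf{$s(I)<t$}{\Return the empty list}
\lIf{$s(B)\ge t'$}{\Return the list $(B)$}
\lIf{$k=0$}{\Return \textit{fail}}
\ForEach{$x\in B\setminus I$}{
  $\Cv_1\leftarrow\textsc{Cover}(I+x,B,k-1)$\;
  \If{$\Cv_1\neq$ fail}{
    $\Cv_2\leftarrow\textsc{Cover}(I,B\setminus\{x\},k)$\;
    \Return \textit{fail} if $\Cv_2=$ \textit{fail}, and $\Cv_1\cup\Cv_2$
    otherwise\;
  }
}
\Return \textit{fail}\;
\end{algorithm}

\begin{lemma}\label{lem:alg}
The procedure returns a $(t,t')$-cover in time $m\,n^{O(1+\dep(t,t'))}$.
\end{lemma}

\begin{proof}
Every returned itemset is $t'$-frequent. By induction on $|B\setminus I|$, a
call that does not fail returns a superset of each $t$-frequent $A$ with
$I\subseteq A\subseteq B$: the list $\Cv_1$ does so if $x\in A$, and the list
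$\Cv_2$ does so otherwise.

Let $\Phi$ be an optimal potential. We show, by the same induction, that a call
with $k\ge\Phi(I)$ does not fail. If it passes the first two lines, then some
$x\in B\setminus I$ has $\Phi(I+x)\le k-1$. So $k\ge1$, and the loop reaches an
item for which $\Cv_1$ is not a failure. Whichever item this is, the call that
computes $\Cv_2$ has the same $I$ and $k$ and a smaller $B$, so it does not fail
either. The procedure therefore stops with $k\le\dep(t,t')$.

A call with parameter $k$ starts a chain of at most $n+1$ calls with parameter
$k$. Each of them makes at most $n$ calls with parameter $k-1$. By induction it
generates at most $(n+1)^{2k}$ calls, and each call computes at most two
supports.
\end{proof}

\subsection{Mining Exactly at Almost Every Threshold}

\begin{theorem}\label{thm:exact}
There is a deterministic algorithm that, given $\Ds$ and $t$, returns $\MAX(t)$.
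For every $\Ds$ and every $0<\eps<1$, at all but at most $\eps m$ thresholds $t$
its running time is
\[
  m\,n^{O\left(h(t)\,(L/\eps)\log(L/\eps)\right)}.
\]
For fixed $\eps$ this is $N^{O(\log^2N\log\log N)}$, where $N=N(t)$.
\end{theorem}

\begin{proof}
Compute a $(t,t)$-cover. It contains $\MAX(t)$, so it suffices to remove
duplicates and the members that remain frequent after adding some item. The time
bound follows from Lemma~\ref{lem:alg} and Thm.~\ref{thm:typical}. For the last
claim, note that $h(t)$ and $L$ are both $O(\log N)$.
\end{proof}

The algorithm does not take $\eps$ as input. The exceptional thresholds affect
its running time and never its correctness.

\subsection{Mining an $\eps$-Close Collection at Every Threshold}

\begin{theorem}\label{thm:approx}
Let $0<\eps<\theta\le1$ and let
$M^*=\opt(\theta m,(\theta-\eps/2)m)\le M(\theta m)$. A
$(\theta m,(\theta-\eps)m)$-cover can be computed deterministically in time
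$m\,n^{O(1+\eps^{-1}\log M^*)}$, without knowledge of $M^*$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:alg} with Thm.~\ref{thm:slack} for $u=(\theta-\eps/2)m$.
\end{proof}

The cover may have more than $M^*$ members. After extending each member to a
maximal $(\theta-\eps)m$-frequent itemset, it has at most $M((\theta-\eps)m)$.

\subsection{Mining a Range of Thresholds}\label{sec:range}
If we ask for the answers at all thresholds in a range, the problem becomes
polynomial. The reason is that the closed itemsets whose support lies in the
range form few connected components.

\begin{theorem}\label{thm:range}
Let $1\le a\le b\le m$ be integers with $b-a+1\ge\eps m$, and let
$\mathcal M=\bigcup_{t=a}^b\MAX(t)$. After a preprocessing step that takes time
$(n+1)^{2/\eps}(nm)^{O(1)}$, the family $\mathcal M$ can be listed with delay
$(nm)^{O(1)}$. In particular, if $t$ is uniform in $\{a,\dots,b\}$, then
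$\MAX(t)$ can be computed in time
\[
  \left((n+1)^{2/\eps}+\mathbb E[M(t)]\right)(nm)^{O(1)}.
\]
The constants in the $O(1)$ terms are absolute.
\end{theorem}

\begin{proof}
Let $s^+(A)=\max_{x\notin A}s(A+x)$, with $s^+(\Itm)=0$. Then $A\in\MAX(t)$ if
and only if $s^+(A)<t\le s(A)$, so membership in $\mathcal M$ is easy to test.
Call a closed itemset with support in $[a,b]$ a \emph{band set}. Every band set
$A$ belongs to $\MAX(s(A))\subseteq\mathcal M$.

From a band set $A$ we may \emph{move} to $\cl(A+x)$ for an item $x$, or to
$A\cap\tau$ for a transaction $\tau$, provided that the result is a band set. If
$A\subseteq A'$ are band sets, then each can be reached from the other. To reach
$A'$, add its items one at a time. To reach $A$, intersect with the transactions
that contain $A$. All intermediate sets are closed and lie between $A$ and $A'$.

Let $\Delta=\lfloor(b-a+1)/2\rfloor$. For every itemset $I$ with
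$|I|\le2/\eps$, put
\[
  B(I)=\{x\in\Itm:\ s(I)-s(I+x)\le\Delta\}\ \supseteq\ I,
\]
and fix a chain $I=P_0\subset P_1\subset\dots\subset B(I)$ that adds one item at
a time. The algorithm outputs those sets $B(I)$ that belong to $\mathcal M$. It
then runs a breadth-first search on the band sets, starting from all closures
$\cl(P_i)$ with $s(P_i)\in[a,b]$. When it processes a band set $A$, it outputs
$A$ and those sets $A\cap\tau$ that belong to $\mathcal M$. A band set is output
only when it is processed, and a dictionary prevents repetitions. The time
bounds are clear, and it remains to show that every $A\in\mathcal M$ is found.

Start from $I=\emptyset$, and add items of $A$ as long as one of them lowers the
support by more than $\Delta$. Each such drop exceeds $\eps m/2$. We end with
$|I|\le2/\eps$ and $I\subseteq A\subseteq B(I)$. By~\eqref{eq:drops}, for sets
between $I$ and $B(I)$, adding or removing one item changes the support by at
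most $\Delta$.

Suppose first that $A$ is a band set. We have $s(I)\ge a$ and $s(B(I))\le b$, so
the first $P_i$ with $s(P_i)\le b$ has support in $[a,b]$. Call its index $i_0$.
Let $I=A_0\subset\dots\subset A_k=A$ add one item at a time. We walk through the
sets $P_i\cup A_j$ from $(i,j)=(i_0,0)$ to $(0,k)$. At each step we either
decrease $i$ or increase $j$, keeping the support in $[a,b]$. This is always
possible:
\begin{itemize}
\item If $i=0$, increasing $j$ keeps the support at least $s(A)\ge a$.
\item If $j=k$, decreasing $i$ keeps the support at most $s(A)\le b$.
\item Otherwise both steps are available. If both left $[a,b]$, we would have
$2\Delta\ge b-a+2$, which is false.
\end{itemize}
Consecutive sets of the walk are nested, so their closures are nested band sets.
Hence the search reaches $A$ from $\cl(P_{i_0})$.

Suppose now that $A$ is not a band set, so that $s^+(A)<b<s(A)$. If $A=B(I)$,
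then $A$ is found directly. Otherwise $s^+(A)\ge s(A)-\Delta\ge a$. Choose
$x\notin A$ with $s(A+x)=s^+(A)$. Then $A'=\cl(A+x)$ is a band set, and it is
found by the previous case. Choose a transaction $\tau$ that contains $A$ and
lacks $x$. An item $y\in(A'\cap\tau)\setminus A$ would satisfy
$s(A+y)\ge s(A')+1>s^+(A)$, which is impossible. So $A=A'\cap\tau$, and $A$ is
found.

For the last claim, $|\mathcal M|\le\sum_{t=a}^bM(t)\le m\,\mathbb E[M(t)]$.
\end{proof}

\subsection{Mining a Sample}
We now return to the algorithm of~\cite{RU}, which mines a random sample $\Sam$
at the lowered threshold $\theta-\eps/2$. The sample is drawn uniformly with
replacement, and $f_\Sam$ denotes frequencies in it.

\begin{theorem}\label{thm:sample}
Let $0<\eps<\theta\le1$ and $0<\delta<1$. Put $\theta'=\theta-3\eps/4$ and
$h=\max\{h(\theta m),h(\theta'm)\}$. If
\[
  |\Sam|\ \ge\ \frac{384}{\eps^2}\left(h\ln(2n)+\ln\frac3\delta\right),
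\]
then the collection $\{A:f_\Sam(A)\ge\theta-\eps/2\}$ is $\eps$-close with
probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Call a pair $(J,x)$ of an itemset and an item \emph{critical of order $j$} if
$j=|J|+1\le4h/\eps$ and $\theta'\le f(J)<\theta'+1/j$. For each such $J$, fix a
superset $A_J\in\MAX(\theta'm)$. Let $E_{J,x}$ be the set of transactions that
contain $J+x$ and do not contain $A_J$. It makes up less than a $1/j$ fraction
of $\Ds$. Consider the following events:
\begin{enumerate}
\item $f_\Sam(A)\ge\theta-\eps/2$ for all $A\in\MAX(\theta m)$;
\item $f_\Sam(A+x)\le f(A+x)+\eps/8$ for all $A\in\MAX(\theta'm)$ and
$x\in\Itm$;
\item for every critical pair, the fraction of $\Sam$ in $E_{J,x}$ exceeds the
fraction of $\Ds$ in $E_{J,x}$ by at most $\eps/8$.
\end{enumerate}
By Hoeffding's inequality, each of the first two fails with probability at most
$ne^h\exp(-|\Sam|\eps^2/32)\le\delta/3$. For the third, note that
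$2/j+\eps/12\le3\min\{1,h/j\}$. By Bernstein's inequality, a pair of order $j$
fails with probability at most
\[
  \exp\left(-\frac{|\Sam|\eps^2/64}{2/j+\eps/12}\right)
  \le\exp\left(-\frac{|\Sam|\eps^2}{384}\Big(1+\frac jh\Big)\right)
  \le\frac\delta3(2n)^{-j}.
\]
There are at most $n^j$ pairs of order $j$. So all three events hold with
probability at least $1-\delta$, and we assume that they do.

By the first event, the collection contains every itemset with frequency at
least $\theta$. Now let $f(B)<\theta-\eps$. Apply Thm.~\ref{thm:slack} with
$t=u=\theta'm$ and $t'=(\theta-\eps)m$, and then Lemma~\ref{lem:witness}. We
obtain $W\subseteq B$ with $f(W)<\theta'$ and $|W|\le4h/\eps$. Order $W$
greedily, always taking next the item that lowers the frequency most. Let $J+x$
be the shortest prefix with frequency below $\theta'$, let $x$ be its last item,
and let $j$ be its length. By~\eqref{eq:drops} the successive drops are
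non-increasing, so the last one is at most $1/j$. Hence $(J,x)$ is critical. The
transactions containing $J+x$ are partitioned into those containing $A_J+x$ and
those in $E_{J,x}$. Therefore
\[
  f_\Sam(B)\le f_\Sam(J+x)\le f(J+x)+\eps/4<\theta-\eps/2.\qedhere
\]
\end{proof}

This sample size does not depend on the lengths of the transactions. For the
dataset in Sect.~\ref{sec:preldm}, with $\theta\le0.99$ and constant $\eps$ and
$\delta$, it is $O(\log n)$, while the d-index bound is linear in $n$.

\section{Tightness of the Running Times}\label{sec:lower}
All three lower bounds use the same encoding of a gap formula. Its items are
partitioned into \emph{colors}. We denote by $\mis(X)$ the number of colors with
no item in $X$, and call $X$ \emph{colorful} if $\mis(X)=0$. We denote by
$\tau_c$ the transaction made of all items whose color is not $c$. Throughout
the section, the number $q$ of clauses is sufficiently large.

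\begin{lemma}\label{lem:gadget}
For every $\rho>0$ there is a positive integer $r$ with the following property.
Given a gap formula with $q$ clauses and an integer $1\le R\le q$, put $Q=q^r$.
In time $2^{O(q/R)}q^{O(1)}$ one can build a dataset with at most $7^rQ$
transactions and with $R$ non-empty colors, each of at most $2^{6q/R}$ items,
whose support function $g$ satisfies the following:
\begin{enumerate}
\item if the formula is satisfiable, then some colorful $X$ has $g(X)\ge Q$;
\item otherwise, $g(X)\le Q/10$ whenever $\mis(X)\le\rho R/28$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the clauses into $R$ blocks of size at most $2q/R$. The items of color $c$
are the assignments to the variables of block $c$. A \emph{test} is a clause
together with a satisfying assignment to its variables, so there are at most
$7q$ tests. Choose $r$ with $(1-\rho/2)^r\le1/10$. For every sequence of $r$
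tests, create a transaction with the items that contradict none of them. Then
$g(X)$ is the $r$-th power of the number of tests contradicted by no item of
$X$.

The restrictions of a satisfying assignment to the blocks form a colorful set
that leaves $q$ tests uncontradicted. This proves the first claim.

For the second claim, define an assignment $\alpha$ by giving each variable a
value that it receives from some item of $X$, or an arbitrary value if there is
none. Consider an uncontradicted test whose clause lies in a block represented
in $X$. It agrees with $\alpha$ on all its variables, so there are at most
$(1-\rho)q$ such tests. The other blocks contain at most
$14q\,\mis(X)/R\le\rho q/2$ tests. Hence $g(X)\le(1-\rho/2)^rQ$.
\end{proof}

\subsection{Almost Every Threshold}
Adding $Q$ copies of each $\tau_c$ to this dataset gives a hard instance with
only $R$ maximal itemsets in the unsatisfiable case. It is hard for only about a
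$1/R$ fraction of the thresholds. We will combine many shifted copies of it. The
obstacle is that each copy has a huge output at certain higher thresholds, which
would spoil the copies placed there. These thresholds will lie near arithmetic
progressions, and the next lemma lets all copies share a small set of them.

\begin{lemma}\label{lem:residues}
For every sufficiently large $K$ there is an integer $P=2^{O(\log^2K)}$ such
that the set
\[
  H=\{\,y+jy^2+i\bmod P\ :\ y\in\mathbb Z,\ 1\le j\le K,\ i\in\{0,1\}\,\}
\]
has at most $P/(100K)$ elements.
\end{lemma}

\begin{proof}
Let $k=\lceil\log_{3/2}(200K^2)\rceil$, and let $P$ be a product of $k$ distinct
primes in $(K,2K]$. Modulo such a prime $\pi$, the polynomial $y+jy^2$ has
degree two, so it takes $(\pi+1)/2\le2\pi/3$ values. By the Chinese Remainder
Theorem, $|H|\le2K(2/3)^kP\le P/(100K)$.
\end{proof}

\begin{theorem}\label{thm:lbexact}
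Under ETH there is a constant $C$ such that no algorithm has the following
property: for every dataset, at all but at most $m/10$ thresholds $t$, it
returns $\MAX(t)$ in time $N^{O(\log^2N/(\log\log N)^C)}$, where $N=N(t)$. This
holds even if the algorithm may behave arbitrarily at the other thresholds.
\end{theorem}

\begin{proof}
Let $K=\lceil q^{1/3}\rceil$ and apply Lemma~\ref{lem:gadget} with $R=K^2$. Each
color has at most $2^{6K}$ items. Divide the colors into $K$ \emph{levels} of
$K$ colors each, and let $\mis_\ell(X)$ be the number of colors of level $\ell$
missing from $X$. With $P$ and $H$ as in Lemma~\ref{lem:residues}, put
\[
  w_1=7^r,\qquad w_{\ell+1}=2KPw_\ell,\qquad T=w_{K+1},\qquad Y=100T.
\]
A \emph{position} is an integer $p$ with $Y\le p<2Y-T$. For $1\le\ell\le K$
write $p_\ell=\lfloor p/w_\ell\rfloor$. Let $\lambda_\ell(p)=\mu w_\ell$, where
$\mu\in\{1,\dots,P\}$ is congruent to $p_\ell^2$ modulo $P$. By induction on
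$\ell$,
\begin{equation}\label{eq:levels}
  7^r+\sum_{i<\ell}K\lambda_i(p)\ \le\ w_\ell\qquad(1\le\ell\le K+1).
\end{equation}

\emph{The components.} For every position $p$ we build a dataset $\Ds_p$ on its
own copy of the items. It contains the transactions of Lemma~\ref{lem:gadget},
$pQ$ copies of the transaction made of all its items, and $\lambda_\ell(p)Q$
copies of $\tau_c$ for every level $\ell$ and every color $c$ of that level.
By~\eqref{eq:levels} these are at most $(p+T)Q\le2YQ$ transactions. We add empty
ones to reach exactly $2YQ$. A non-empty itemset $X$ has support $Q\,v_p(X)$ in
$\Ds_p$, where
\[
  v_p(X)=p+\sum_{\ell=1}^K\lambda_\ell(p)\,\mis_\ell(X)+\frac{g(X)}Q.
\]

\emph{The dataset.} Choose $k$ with $Y<2^k\le2Y$, and put $E=2^{k-1}$. Assign
distinct non-zero vectors $\xi_p\in\mathbb F_2^k$ to the positions. For every
$\eta\in\mathbb F_2^k$ and every $1\le i\le2YQ$, the dataset $\Ds$ has one
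transaction. It is the union of the $i$-th transactions of those $\Ds_p$ with
$\langle\eta,\xi_p\rangle=1$. Thus $m=4EYQ$. A non-empty itemset $X$ inside
component $p$ has support $EQ\,v_p(X)$. An itemset that meets two components has
support at most $m/4$, because any two of the vectors $\xi_p$ are linearly
independent.

\emph{The hard thresholds.} Call a position $z$ \emph{good} if
$z_\ell\bmod P\notin H$ for every level $\ell$. There are $99T$ consecutive
positions, and $Pw_\ell$ divides $T$. Each level therefore excludes at most a
$1/(100K)$ fraction of the positions, and at least $0.98Y$ positions are good.
Call a threshold $t$ \emph{hard} if, for some good position $z$,
\[
  z+\frac1{10}\ <\ \frac t{EQ}\ \le\ z+1.
\]
There are at least $0.98Y\cdot0.9EQ>m/5$ hard thresholds. They all exceed $m/4$,
so at a hard threshold every frequent itemset lies inside one component.

\emph{The output at a hard threshold.} Fix a hard $t$ with position $z$. If the
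formula is satisfiable, then component $z$ has a colorful itemset $X$ with
$v_z(X)\ge z+1$, and $X$ is $t$-frequent.

Suppose that the formula is unsatisfiable, and let $X$ be a non-empty
$t$-frequent itemset in component $p$. If $X$ is colorful, then
$v_p(X)\le p+1/10$, which forces $p\ge z+1$. In that case the set of all items
of component $p$ is $t$-frequent. In particular, component $z$ has no colorful
$t$-frequent itemset.

If $X$ is not colorful, let $\ell$ be the highest level with
$j=\mis_\ell(X)\ge1$. We claim that $p+j\lambda_\ell(p)\ge z+1$. Otherwise,
by~\eqref{eq:levels},
\[
  p+j\lambda_\ell(p)\ \le\ z\ <\ v_p(X)\ \le\ p+j\lambda_\ell(p)+w_\ell.
\]
Dividing by $w_\ell$ and rounding down shows that
$z_\ell\equiv p_\ell+jp_\ell^2+i\pmod P$ for some $i\in\{0,1\}$. This is
impossible because $z$ is good, and the claim follows. By the claim, the set of
all items of component $p$ outside those $j$ colors is $t$-frequent. This set
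contains $X$.

Each component thus contributes at most $1+K2^K$ maximal itemsets. Since
$Y=2^{O(K\log^2K)}$, there is a bound $N_0=2^{O(K\log^2K)}$ such that
$N(t)\le N_0$ for all hard $t$ in the unsatisfiable case. In both cases $\Ds$ is
built in time $N_0^{O(1)}$.

\emph{The decision procedure.} Run the assumed algorithm at every hard
threshold, stopping it after the time allowed for size $N_0$. Call a run
\emph{negative} if it halts in time and lists no colorful itemset of the
corresponding component $z$. More than half of the hard thresholds are not
exceptional for the algorithm. At those thresholds, the run is negative if the
formula is unsatisfiable, and it is not negative if the formula is satisfiable.
A majority vote therefore decides satisfiability. The total time is
\[
  2^{O(\log^3N_0/(\log\log N_0)^C)}=2^{O(q/\log^{C-6}q)},
\]
which contradicts Thm.~\ref{thm:pcp} for $C=c+6$.
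\end{proof}

The construction also shows, with no hypothesis, that Thm.~\ref{thm:typical} is
tight up to a power of $\log\log N$. In the unsatisfiable case, at a hard
threshold with position $z$, any choice of one item of each color in component
$z$ is a minimal infrequent itemset. So $\dep(t)\ge K^2$ at a fifth of all
thresholds, while $h(t)$ and $L$ are $O(K\log^2K)$.

\subsection{$\eps$-Close Collections and Ranges}

\begin{theorem}\label{thm:lbapprox}
Under Gap-ETH there are constants $0<\eps<\theta<1$ for which no algorithm
computes a $(\theta m,(\theta-\eps)m)$-cover in time $N^{o(\log N)}$, where
$N=n\,(m+\opt(\theta m,(\theta-\eps/2)m))$. Under ETH the same holds for time
$N^{O(\log N/(\log\log N)^C)}$, for some constant $C$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gadget} with $R=\lceil\sqrt q\rceil$. Let
$j=\lfloor\rho R/28\rfloor$, and add $\lambda=\lceil0.8Q/j\rceil$ copies of each
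$\tau_c$. There are $O(Q)$ transactions, and we add empty ones to reach $m=C_0Q$
for an integer constant $C_0\ge2$. Put $\theta=1/C_0$ and $\eps=0.4\,\theta$.

Suppose that the formula is unsatisfiable. An itemset with $\mis(X)<j$ has
support at most $\lambda j+Q/10\le0.9Q+j<Q$. So the sets obtained from $\Itm$ by
deleting $j$ colors form a $(Q,0.8Q)$-cover, and $N=2^{O(\sqrt q)}$. Colorful
itemsets have support at most $Q/10$, so no $(Q,0.6Q)$-cover has a colorful
member. If instead the formula is satisfiable, then every $(Q,0.6Q)$-cover has
one.

Run the algorithm for the time allowed in the unsatisfiable case. Answer
``unsatisfiable'' if and only if it halts and its output has no colorful member.
This takes time $2^{o(q)}$ under the first time bound, and $2^{O(q/\log^Cq)}$
under the second.
\end{proof}

\begin{theorem}\label{thm:lbrange}
Under Gap-ETH there is $c_0>0$ such that, for every sufficiently small $\eps>0$,
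the family $\mathcal M$ of Thm.~\ref{thm:range} cannot be computed in time
$O(N^{c_0/\eps})$, where $N=n\,(m+|\mathcal M|)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gadget} with $R=\lfloor0.9/\eps\rfloor-7^r\ge1/(2\eps)$,
and add $Q$ copies of each $\tau_c$. Then $m\le(R+7^r)Q$, so the range
$Q/10<t\le Q$ contains at least $0.9Q\ge\eps m$ thresholds. If the formula is
satisfiable, then $\mathcal M$ has a colorful member. Otherwise $\mathcal M$
consists of the $R$ sets $\tau_c$, and $N\le2^{6q/R}q^{O(1)}$. Running the
algorithm with a time limit as above decides satisfiability in time
$2^{(12c_0+O(\eps))q}q^{O(1)}$. This contradicts Gap-ETH when $c_0$ and $\eps$
are small.
\end{proof}

\section{Conclusions}\label{sec:concl}
We showed that the NP-hardness of mining maximal frequent itemsets depends on an
adversarial choice of the threshold. On every dataset, exact mining is
quasi-polynomial in the output size at almost every threshold. Approximate
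mining is quasi-polynomial at every threshold, and exact mining of a range of
fixed width is polynomial. Under standard hypotheses the exponents in the three
cases are $(\log N)^{2\pm o(1)}$, $\Theta(\log N)$, and $\Theta(1/\eps)$.

These are statements about complexity, and we do not claim that the algorithms
compete with existing software. The parameter $\eps$ is measured on the absolute
frequency scale, so very low thresholds need a correspondingly small $\eps$.
Theorem~\ref{thm:lbrange} shows that this has a real cost.

Two questions remain. The lower bound of Thm.~\ref{thm:lbapprox} is relative to
the best approximate cover, and we do not know whether, for fixed $\eps$, an
$\eps$-close collection can be found in time polynomial in the size of the
\emph{exact} answer. We also do not know whether similar results hold for
frequent sequences or subgraphs, where our proofs have no counterpart
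of~\eqref{eq:drops} to rely on.

\end{document}
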